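\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sort}{sort}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MR}{\mathcal{R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Toric rings and Rees algebras of Hibi type]{Toric rings and Rees algebras of Hibi type arising from a pair of finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Ene, Herzog and Mohammadi on the toric rings and Rees algebras of generalized Hibi ideals from chains to all posets whose Hasse diagram is a disjoint union of paths. For every other poset we show that normality, the Cohen--Macaulay property and quadratic generation all fail. This disproves the conjecture that isotonian algebras are normal and Cohen--Macaulay. We also classify the Gorenstein generalized Hibi rings.
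\end{abstract}

\maketitle

\section*{Introduction}

The toric ring which Hibi \cite{Hi} attached to a finite poset $P$ is a normal Cohen--Macaulay domain with a quadratic Gr\"obner basis. Ene, Herzog and Mohammadi \cite{EHM} carried these properties over to a much larger family. For $1\leq s\leq r$ they defined the generalized Hibi ideal $H_{r,s}(P)$, and proved that its generators form a sortable set, that the toric ring $R_{r,s}(P)$ which they generate is normal and Cohen--Macaulay, and that so is the Rees algebra of $H_{r,s}(P)$, see \cite[Theorem 5.3 and Corollary 6.3]{EHM}. Besides $P$, a second poset enters this construction, namely the chain $[r]=\{1<\cdots<r\}$. Our aim is to determine exactly by which posets this chain may be replaced.

Let $K$ be any field and let $P$ and $Q$ be finite nonempty posets. We write $\Hom(P,Q)$ for the set of isotone (order preserving) maps from $P$ to $Q$. In the polynomial ring $S=K[x_{pq}: p\in P,\ q\in Q]$ we consider the ideal
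\[
L(P,Q)=(u_\varphi:\ \varphi\in\Hom(P,Q)),\quad\text{where}\quad u_\varphi=\prod_{p\in P}x_{p,\varphi(p)},
\]
which was introduced by Fl{\o}ystad, Greve and Herzog \cite{FGH}. For $k\geq 1$ and $c\in\NN^{P\times Q}$ let $L(P,Q)^k_c$ be the ideal generated by those products $u_{\varphi_1}\cdots u_{\varphi_k}$ which divide $x^c$. The nonzero ideals of this form will be called the {\em bounded powers} of $L(P,Q)$. They include its ordinary powers and its nonzero squarefree powers. By \cite[Theorem 1.1]{EHM} one has, after exchanging the two indices of the variables,
\[
H_{r,s}(P)=L(P,[r])^{r-s+1}_{(1,\ldots,1)}.
\]

For a monomial ideal $I$ generated in one degree, $G(I)$ denotes its minimal set of monomial generators, $K[I]$ the $K$-algebra generated by $G(I)$, and $\MR(I)=S[It]$ its Rees algebra. For $I=L(P,Q)$ we write $K[P,Q]$ and $\MR(P,Q)$. Finally, $G_P$ is the Hasse diagram of $P$, viewed as an undirected graph. A graph is a {\em linear forest} if it is a disjoint union of paths, that is, if it has no cycle and no vertex of degree $\geq 3$.

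The ideal theoretic results of \cite{EHM} have already been examined in this generality. Alexander duality for $L(P,Q)$ is treated in \cite{HQS1}, and it is shown in \cite{JKS} that $L(P,Q)$ has a linear resolution only if $P$ is an antichain or $Q$ is a chain. Less is known about the algebras. Bigdeli, Herzog, Hibi, Qureshi and Shikama \cite{BHHQS} called $K[P,Q]$ an {\em isotonian algebra}. They proved that it is normal and Cohen--Macaulay when $G_P$ is a forest, and conjectured \cite[Conjecture 3.5]{BHHQS} that this holds for all $P$ and $Q$. They also conjectured that $K[P,Q]$ is defined by quadrics whenever $Q$ has no induced poset cycle of length greater than $4$. Herzog, Qureshi and Shikama \cite{HQS2} confirmed the latter conjecture when each component of $P$ is rooted or co-rooted. For such $P$ and any $Q$ they showed that the defining ideal is generated by squarefree binomials, in support of the conjecture that it always has a squarefree initial ideal.

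In Theorem~\ref{sortable} we show that the generators of every bounded power $I$ of $L(P,Q)$ are sortable if $G_Q$ is a linear forest. In Theorem~\ref{normal} we show that $K[I]$ and $\MR(I)$ are normal and Cohen--Macaulay if either $G_Q$ or $G_P$ is a linear forest. The results of \cite{EHM} quoted above are the case $Q=[r]$, $c=(1,\ldots,1)$.

Our main results, Theorem~\ref{fixedQ} and Theorem~\ref{fixedP}, say that these hypotheses, and the hypothesis of \cite{BHHQS}, are necessary:
\begin{align*}
K[P,Q]\text{ is normal for all $P$}&\iff G_Q\text{ is a linear forest},\\
\MR(P,Q)\text{ is normal for all $P$}&\iff G_Q\text{ is a linear forest},\\
K[P,Q]\text{ is normal for all $Q$}&\iff G_P\text{ is a forest},\\
\MR(P,Q)\text{ is normal for all $Q$}&\iff G_P\text{ is a linear forest}.
\end{align*}
Each of the four equivalences remains true when ``normal'' is replaced by ``Cohen--Macaulay''. Moreover, for a fixed $Q$, either all the algebras $K[P,Q]$ have quadratic Gr\"obner bases, or they require relations whose degree is exponential in $|P|$. The three conjectures mentioned above fail already for a poset $Q$ with four elements (Corollary~\ref{claw}).

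Two ingredients are needed for the proofs. In Section 2 we show that if one of our algebras is Cohen--Macaulay, and $P$ or $Q$ is connected, then it is defined in degrees at most $|P||Q|+1$, whether or not it is normal. This bound is useful because the Cohen--Macaulay property of a toric ring need not pass to the faces of its polytope, while a degree bound does. In Section 3 we construct a graph with $11n+1$ vertices whose triangles satisfy a single relation, of degree $4(2^n-1)$. Sections 4 and 5 realize these triangles as a face. At the end of Section 5 we give a non-normal isotonian algebra with $|P|=4$ and $|Q|=12$ which can be checked by hand.

In the last section we return to the rings $R_{r,s}(P)$. Theorem~\ref{gorenstein} determines which of them are Gorenstein, a problem left open in \cite{EHM}.

Our classifications fix one poset and let the other vary. We do not know a description of the individual pairs $(P,Q)$ for which $K[P,Q]$ is normal.

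\section{Bounded powers of $L(P,Q)$}

Assume that $G_Q$ is a linear forest. We label $Q=\{q_1,\ldots,q_r\}$ so that each edge of $G_Q$ joins two consecutive elements. To $\alpha\in\ZZ^{P\times Q}$ we attach the vector $z=z(\alpha)$ of partial sums
\[
z_{pi}=\alpha_{pq_1}+\cdots+\alpha_{pq_i},\quad p\in P,\quad 0\leq i\leq r.
\]
The next lemma is an integral form of the inverse probability transform which Fill and Machida \cite{FM} applied to probability measures on such posets.

\begin{Lemma}\label{describe}
Let $\alpha\in\NN^{P\times Q}$ and $z=z(\alpha)$. Then $x^\alpha\in G(L(P,Q)^k)$ if and only if $z_{pr}=k$ for all $p$, and for all $p<p'$ and $1\leq i<r$ one has
\begin{equation}\label{monotone}
z_{pi}\geq z_{p'i}\ \text{ unless } q_i>q_{i+1},\qquad z_{pi}\leq z_{p'i}\ \text{ unless } q_i<q_{i+1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let first $k=1$, and let $x^\alpha=\prod_p x_{p,\varphi(p)}$ for an arbitrary map $\varphi\colon P\to Q$. Let $p<p'$, $\varphi(p)=q_a$ and $\varphi(p')=q_b$. If $a\leq b$, then $z_{pi}-z_{p'i}$ equals $1$ for $a\leq i<b$ and $0$ otherwise, so that (\ref{monotone}) says that $q_a<q_{a+1}<\cdots<q_b$. If $a>b$, it says that $q_a<q_{a-1}<\cdots<q_b$. By the choice of the labeling, in both cases this is equivalent to $q_a\leq q_b$. This settles the case $k=1$, and by addition the necessity for all $k$.

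Conversely, assume that $z$ satisfies the conditions. For $m=1,\ldots,k$ set $\varphi_m(p)=q_i$, where $i$ is the least index with $z_{pi}\geq m$. The vector of partial sums of $u_{\varphi_m}$ has entry $1$ where $z_{pi}\geq m$, and $0$ elsewhere. These $k$ vectors satisfy (\ref{monotone}) and add up to $z$. Hence each $\varphi_m$ is isotone, and $x^\alpha=u_{\varphi_1}\cdots u_{\varphi_k}$.
\end{proof}

Thus the generators of $L(P,Q)^k_c$ correspond to the integer solutions of (\ref{monotone}) and
\begin{equation}\label{box}
z_{p0}=0,\qquad z_{pr}=k,\qquad 0\leq z_{pi}-z_{p,i-1}\leq c_{pq_i}\qquad (p\in P,\ 1\leq i\leq r).
\end{equation}
This system defines an alcoved polytope in the sense of Lam and Postnikov \cite{LP}, who explained the connection between such polytopes and sorting which we use next.

Fix an order of the variables. If $u,v$ are monomials of degree $d$ and $uv=x_{i_1}\cdots x_{i_{2d}}$ with $i_1\leq\cdots\leq i_{2d}$, one sets $\sort(u,v)=(x_{i_1}x_{i_3}\cdots x_{i_{2d-1}},\,x_{i_2}x_{i_4}\cdots x_{i_{2d}})$. A set $B$ of monomials of degree $d$ is {\em sortable} if $\sort(B\times B)\subseteq B\times B$. In that case, by Sturmfels \cite[Theorem 14.2]{St} (see also \cite[Theorem 5.2]{EHM}), the nonzero binomials $y_uy_v-y_{u'}y_{v'}$ with $(u',v')=\sort(u,v)$ form a Gr\"obner basis of the defining ideal of $K[B]$.

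\begin{Theorem}\label{sortable}
Suppose that $G_Q$ is a linear forest, and let $I$ be a bounded power of $L(P,Q)$. Then $G(I)$ is sortable for a suitable order of the variables. In particular, $K[I]$ has a quadratic Gr\"obner basis. Moreover, $K[P,Q]$ is a Hibi ring.
\end{Theorem}

\begin{proof}
We order the variables so that for each $p$ the variables $x_{pq_1},\ldots,x_{pq_r}$ are consecutive, in this order. Let $u,v\in G(I)$ have the partial sums $z$ and $z'$. For each $p$ the product $uv$ has $2k$ factors with first index $p$. Since this number is even, the two monomials of $\sort(u,v)$ have the partial sums
\[
\lceil (z+z')/2\rceil\quad\text{and}\quad\lfloor (z+z')/2\rfloor .
\]
Each condition in (\ref{monotone}) and (\ref{box}) bounds a coordinate, or a difference of two coordinates, by an integer. Such a condition is preserved under averaging, and also when all coordinates are rounded up or all are rounded down. Hence $G(I)$ is sortable.

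For $I=L(P,Q)$, sorting replaces two maps by their pointwise minimum and maximum with respect to the indices of the $q_i$. Therefore $\Hom(P,Q)$ is identified with a sublattice of the distributive lattice $[r]^P$, and the sorting relations are its Hibi relations.
\end{proof}

We shall use two properties of a totally unimodular matrix $A$ and an integer vector $b$. If the system $Az\leq b$, $z\geq 0$ has a real solution, then it has an integer solution (Hoffman and Kruskal). For $d\geq 1$, each integer solution of $Az\leq db$, $z\geq0$ is a sum of $d$ integer solutions of $Az\leq b$, $z\geq 0$ (Baum and Trotter). See \cite[Chapter 19]{Sch}.

\begin{Theorem}\label{normal}
Suppose that $G_Q$ or $G_P$ is a linear forest, and let $I$ be a bounded power of $L(P,Q)$. Then $\MR(I)$ and $K[I]$ are normal Cohen--Macaulay domains.
\end{Theorem}

\begin{proof}
Let $I=L(P,Q)^k_c$. We claim that there exist a totally unimodular matrix $A$, an integer vector $b$ and a matrix $A'$ formed by some of the rows of $A$, such that the exponent vectors of the elements of $G(I)$ are the vectors $A'z$ with $z\geq 0$ integral and $Az\leq b$.

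If $G_Q$ is a linear forest, we take the system (\ref{monotone}), (\ref{box}), and for $A'$ the rows $z_{pi}-z_{p,i-1}$. Each row has at most one entry $1$, at most one entry $-1$ and no other nonzero entry, so $A$ is totally unimodular.

If $G_P$ is a linear forest, label $P=\{p_1,\ldots,p_n\}$ so that each edge of $G_P$ joins consecutive elements. We form an acyclic network, starting with pairwise disjoint arcs $e_{jq}$ for $j\in[n]$ and $q\in Q$. We join a source to the tails of all $e_{1q}$, and the heads of all $e_{nq}$ to a sink. We join the head of $e_{jq}$ to the tail of $e_{j+1,q'}$ whenever the assignment $p_j\mapsto q$, $p_{j+1}\mapsto q'$ is isotone on $\{p_j,p_{j+1}\}$. The paths from the source to the sink correspond to the elements of $\Hom(P,Q)$, and the nonnegative integer flows of value $k$ are the sums of $k$ such paths. Let $Az\leq b$ express that $z$ is a flow of value $k$ with $z(e_{jq})\leq c_{p_jq}$, and let $A'$ consist of the rows $z(e_{jq})$. Up to sign, the rows of $A$ are unit vectors or rows of the incidence matrix of a directed graph. Thus $A$ is totally unimodular, and the claim is proved.

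Now let $x^\beta$ be integral over $I^d$. Then $\beta\geq d\gamma$ for a convex combination $\gamma$ of exponent vectors of $G(I)$. Hence the system $Az\leq db$, $A'z\leq\beta$, $z\geq 0$ has a real solution. Its matrix arises from $A$ by repeating rows, so it has an integer solution $z$. Writing $z$ as a sum of $d$ nonnegative integer solutions of $Az\leq b$, we see that $x^{A'z}\in I^d$, and so $x^\beta\in I^d$. Therefore $\MR(I)$ is normal.

The ring $K[I]\cong\MR(I)/(x_{pq}:p\in P,\ q\in Q)\MR(I)$ is an algebra retract of $\MR(I)$, and a retract of a normal domain is normal. Both rings are Cohen--Macaulay by Hochster \cite[Theorem 1]{Ho}.
\end{proof}

\section{The relations of Cohen--Macaulay isotonian algebras}

In this section and the next, $B$ is a finite set of monomials such that $K[B]$ has a grading in which each element of $B$ has degree $1$. We write $K[B]=K[y_u:u\in B]/J_B$, and denote by $\delta(K[B])$ the largest degree of a minimal generator of $J_B$ (or $0$, if $J_B=0$). For the Rees algebra $\MR(P,Q)$ we always take for $B$ the set of all $x_{pq}$ and all $u_\varphi t$.

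We identify monomials with their exponent vectors, and let $H$ be the semigroup generated by $B$. A homomorphism $\lambda\colon\ZZ H\to\ZZ$ will be called {\em regular} if it is nonnegative on $B$, takes the value $1$ on some element of $B$, and the group $\Ker\lambda$ is generated by $B\cap\Ker\lambda$.

\begin{Lemma}\label{ainvariant}
Suppose that each $\alpha\in\ZZ H$ with $\lambda(\alpha)<0$ for all regular $\lambda$ has negative degree. If $K[B]$ is Cohen--Macaulay, then $\delta(K[B])\leq\dim K[B]$.
\end{Lemma}

\begin{proof}
Let $R=K[B]$ and $d=\dim R$. By \cite[Theorem 6.2.5]{BH}, which does not require $H$ to be normal, the top local cohomology module of $R$ is
\[
H^d_{\mathfrak m}(R)=K[\ZZ H]\Big/\sum_F K[H+\ZZ(H\cap F)],
\]
where $F$ runs through the facets of the cone spanned by $H$. A regular $\lambda$ defines a facet $F$ with $H+\ZZ(H\cap F)=\{\alpha\in\ZZ H:\lambda(\alpha)\geq0\}$. Hence our assumption implies that $H^d_{\mathfrak m}(R)$ vanishes in all degrees $\geq0$. If $R$ is Cohen--Macaulay, the other local cohomology modules are zero. Thus $\reg R\leq d-1$, and $\delta(R)\leq\reg R+1\leq d$.
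\end{proof}

\begin{Theorem}\label{bound}
Let $P$ and $Q$ be finite posets.
\begin{enumerate}
\item[(a)] If $\MR(P,Q)$ is Cohen--Macaulay, then $\delta(\MR(P,Q))\leq|P||Q|+1$.
\item[(b)] If $P$ or $Q$ is connected and $K[P,Q]$ is Cohen--Macaulay, then $\delta(K[P,Q])\leq|P||Q|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $\alpha\in\ZZ^{P\times Q}$ and $U\subseteq Q$ we set $\alpha_p(U)=\sum_{q\in U}\alpha_{pq}$. The unit vectors of $\ZZ^{P\times Q}$ are denoted by $e_{pq}$.

(a) Here $\ZZ H=\ZZ^{P\times Q}\times\ZZ$. We write its elements as $(\alpha,\tau)$, where $\tau$ is the exponent of $t$. The form $\tau$ is clearly regular. So is, for each $p\in P$, the form
\begin{equation}\label{rho}
\rho_p(\alpha,\tau)=\alpha_p(Q)-\tau.
\end{equation}
Indeed, $\rho_p$ is $1$ on the variables $x_{pq}$ and $0$ on the other generators, and its kernel is generated by the $x_{p'q}$ with $p'\neq p$ together with the $u_\varphi t$ with $\varphi$ constant. The degree is $\tau+\sum_p\rho_p$, since this form is $1$ on all generators. Hence Lemma~\ref{ainvariant} applies.

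(b) If $P$ is connected, then $K[P,Q]$ is the tensor product of the algebras $K[P,Q']$, where $Q'$ runs through the components of $Q$. Each factor is Cohen--Macaulay if the product is, and the relations of the factors generate those of the product. So we may assume that $Q$ is connected, and also that $|Q|\geq 2$. Since $\dim K[P,Q]\leq|P||Q|$, it suffices to verify the hypothesis of Lemma~\ref{ainvariant}.

The group $\ZZ H$ is contained in the group $N$ of all $\alpha$ for which $\alpha_p(Q)$ does not depend on $p$, and this common value is the degree of $\alpha$. For $a<b$ in $Q$ and a poset ideal $I$ of $P$, let $\varphi_I^{ab}$ be the isotone map with value $a$ on $I$ and $b$ on $P\setminus I$. If $v\notin I$ and $I\cup\{v\}$ is again a poset ideal, then the generators belonging to $\varphi^{ab}_{I\cup\{v\}}$ and $\varphi_I^{ab}$ differ by $e_{va}-e_{vb}$. Given a form $\lambda$, we denote by $N_\lambda$ the group generated by those $u_\varphi$ on which $\lambda$ vanishes.

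\medskip
We first claim: {\em if $p$ is maximal in $P$ and $q$ is not maximal in $Q$, then $\lambda(\alpha)=\alpha_{pq}$ is regular.}

Only the condition on the kernel needs a proof. Choose $q'>q$. The pairs $a<b$ with $b\neq q$ form a connected graph on $Q$, because a relation $a<q$ can be replaced by $a<q'>q$. For such a pair, $\lambda$ vanishes on $\varphi_I^{ab}$ whenever $p\notin I$. As $p$ is maximal, it follows that $e_{va}-e_{vb}\in N_\lambda$ for all $v\neq p$. Hence $N_\lambda$ contains each element of $N$ whose $p$th row is zero. Any $\alpha\in N$ with $\alpha_{pq}=0$ can be brought into this form by subtracting an integer combination of generators which belong to constant maps with values different from $q$. This proves the claim. Dually, $\alpha_{pq}$ is regular if $p$ is minimal and $q$ is not minimal.

\medskip
Next we claim: {\em if $p'$ covers $p$, and $D$ is a poset ideal of $Q$ such that $D$ and $U=Q\setminus D$ are nonempty and connected, then $\lambda(\alpha)=\alpha_p(D)-\alpha_{p'}(D)$ is regular.}

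This form is nonnegative on the generators. It vanishes on all $\varphi_I^{ab}$ for which $a$ and $b$ lie both in $D$ or both in $U$. Since $D$ and $U$ are connected, $N_\lambda$ contains the kernel of the map
\[
N\to\ZZ\times\ZZ^P,\qquad\alpha\mapsto(\deg\alpha,(\alpha_v(D))_{v\in P}).
\]
Since $Q$ is connected, there exist $a\in D$ and $b\in U$ with $a<b$. Choose a linear extension of $P$ in which $p'$ directly follows $p$. As $I$ runs through its $|P|+1$ initial segments, the images of the generators belonging to $\varphi_I^{ab}$ form a basis of $\ZZ\times\ZZ^P$. The form $\lambda$ is $1$ for the segment which ends with $p$, and $0$ for all the others. This proves the second claim.

\medskip
Now let $\alpha\in\ZZ H$ with $\lambda(\alpha)<0$ for all regular $\lambda$. Choose $p^-\leq p^+$ in $P$ with $p^-$ minimal and $p^+$ maximal. If $q$ is not maximal, then $\alpha_{p^+q}<0$ by the first claim. Let $q$ be maximal, and let $D_1,\ldots,D_m$ be the components of $Q\setminus\{q\}$. Each $D_j$ is a poset ideal of $Q$ which contains an element below $q$. Hence each $Q\setminus D_j$ is connected. If $p'$ covers $p$, the second claim yields
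\[
\alpha_{p'q}-\alpha_{pq}=\sum_{j=1}^m(\alpha_p(D_j)-\alpha_{p'}(D_j))<0.
\]
It follows that $\alpha_{p^+q}\leq\alpha_{p^-q}$, and $\alpha_{p^-q}<0$ because $q$ is not minimal. Thus $\alpha_{p^+q}<0$ for all $q\in Q$, and $\deg\alpha<0$, as desired.
\end{proof}

\section{Facial subsets and the graphs $\Gamma_n$}

We call a nonempty subset $A\subseteq B$ {\em facial} if an equation $u_1\cdots u_d=v_1\cdots v_d$ with all $u_i\in A$ and all $v_i\in B$ implies that all $v_i\in A$. The elements of $B$ on which a linear form attains its minimum form a facial subset, and a facial subset of a facial subset is facial. Passing to such subsets is the method of combinatorial pure subrings of Ohsugi, Herzog and Hibi \cite{OHH}.

We say that $K[B]$ has an {\em obstruction of degree $d$} if there is a facial subset $A\subseteq B$ such that $J_A$ is generated by one binomial of degree $d$, neither of whose terms is squarefree. The monomials $u_\varphi t$ form a facial subset of the generators of $\MR(P,Q)$. Hence an obstruction of $K[P,Q]$ is also one of $\MR(P,Q)$.

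\begin{Lemma}\label{obstruction}
If $K[B]$ has an obstruction of degree $d$, then $K[B]$ is not normal, $\delta(K[B])\geq d$, and $J_B$ is not generated by squarefree binomials.
\end{Lemma}

\begin{proof}
Let $J_A=(f)$. Since $A$ is facial, the substitution $y_u\mapsto0$ for $u\notin A$ maps each binomial of $J_B$ either to itself or to zero. So it maps $J_B$ onto $J_A$. It follows that each set of binomials generating $J_B$ contains $f$, up to a scalar, and that $K[A]$ is an algebra retract of $K[B]$.

It remains to be seen that $K[A]$ is not normal. The terms of $f$ are coprime, since $f$ is irreducible. Thus there are distinct variables $y$ and $y'$ such that $y^2$ divides one term and $y'^2$ the other. Then $f\in(y,y')^2$, and the localization of $K[A]$ at the height one prime ideal $(y,y')/(f)$ is not regular.
\end{proof}

Our obstructions come from the following graphs. The idea of producing large coefficients from a $0/1$-matrix by repeated doubling is familiar from the work of De Loera and Onn \cite{DO}. Here it is essential that the columns of the matrix are {\em all} the triangles of a graph, since isotone maps are defined by conditions on pairs.

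\begin{Lemma}\label{graph}
For each $n\geq2$ there exists a tripartite graph $\Gamma_n$ with $11n+1$ vertices, all of degree at most $6$, and with $8n$ triangles, which has the following property. The group of integer linear relations among the vertex incidence vectors of the triangles is generated by one vector $w$. This vector has an entry $2$ and an entry $-2$, and its positive entries add up to $4(2^n-1)$.
\end{Lemma}

\begin{proof}
We start with $n$ disjoint cycles of length $8$, and denote the edges of the $i$th cycle, in cyclic order, by $e_{i,0},\ldots,e_{i,7}$. We partition these $8n$ edges into the following $3n+1$ blocks:
\begin{gather*}
\{e_{i,0},e_{i,4},e_{i+1,3}\}\quad\text{and}\quad\{e_{i,1},e_{i,5},e_{i+1,2}\}\quad\text{for } 1\leq i<n,\\
\{e_{i,6},e_{i,7}\}\quad\text{for } 1\leq i\leq n,\\
\{e_{1,2},e_{1,3}\},\quad\{e_{n,0},e_{n,1}\},\quad\{e_{n,4},e_{n,5}\}.
\end{gather*}
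For each block we add a new vertex and join it to the endpoints of the edges of the block. This is the graph $\Gamma_n$. It is tripartite, because the cycles are bipartite and no two new vertices are adjacent. An old vertex has degree at most $4$, and a new one at most $6$.

A block meets a cycle, if at all, in one edge, in two consecutive edges or in two opposite edges. So the endpoints of its edges span no further edge of the cycles. Therefore the triangles of $\Gamma_n$ are precisely the sets $T_{ij}$ which consist of the endpoints of $e_{i,j}$ and the new vertex of its block.

Integers $w_{ij}$ give a relation among the $T_{ij}$ if and only if for each vertex the sum of the $w_{ij}$ over the triangles containing it is zero. For the old vertices this means that $w_{ij}=(-1)^jw_{i0}$ for all $i$ and $j$. The conditions for the blocks with two elements are then satisfied, and both blocks with three elements give $w_{i+1,0}=2w_{i0}$. Hence the relations are the multiples of the vector with entries $w_{ij}=(-1)^j2^{i-1}$.
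\end{proof}

Observe that the entries of $w$ add up to $0$. Suppose that a facial subset $A=\{u_T\}$ of $B$ is indexed by the triangles of $\Gamma_n$ and that its group of relations is $\ZZ w$. Then $J_A$ is generated by $y^{w^+}-y^{w^-}$, where $w^+$ and $w^-$ are the positive and negative parts of $w$. So in this case $K[B]$ has an obstruction of degree $4(2^n-1)$.

\section{The algebras $K[P,Q]$ and $\MR(P,Q)$ for a fixed poset $Q$}

Two tokens which move along a path without meeting cannot exchange their places. On every other connected graph they can. This is all that we need to know about $Q$.

\begin{Lemma}\label{swap}
Suppose that $G_Q$ is not a linear forest. Then there exist an odd integer $\ell$ and pairs $(a_0,b_0),\ldots,(a_\ell,b_\ell)$ of elements of $Q$ such that
\begin{enumerate}
\item[(1)] $a_i\neq b_i$ for all $i$, $a_0<b_0$, and $(a_\ell,b_\ell)=(b_0,a_0)$;
\item[(2)] if $i$ is even and $|i-j|=1$, then $a_j=a_i$ and $b_j$ equals or covers $b_i$, or else $b_j=b_i$ and $a_j$ covers $a_i$.
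\end{enumerate}
\end{Lemma}

\begin{proof}
If a vertex $c$ of $G_Q$ has three neighbors $d,e,f$, consider the sequence
\begin{equation}\label{tokens}
(c,d),\ (e,d),\ (e,c),\ (e,f),\ (c,f),\ (d,f),\ (d,c).
\end{equation}
Otherwise $G_Q$ has a cycle $c_1,\ldots,c_m$, and we consider the sequence
\[
(c_1,c_2),\ (c_1,c_3),\ \ldots,\ (c_1,c_m),\ (c_2,c_m),\ (c_2,c_1).
\]
After exchanging the two coordinates throughout, if necessary, (1) holds. In each step one coordinate is fixed and the other moves up or down along an edge of $G_Q$. By repeating some of the pairs we achieve that each upward step starts at an even index, that each downward step starts at an odd index, and that the last index is odd. This gives (2).
\end{proof}

The next proof realizes the cliques of a graph as a facial subset of the generators of $K[P,Q]$. A related connection, between graph homomorphisms and stable set polytopes, appears in \cite{EN}.

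\begin{Proposition}\label{embed}
Suppose that $G_Q$ is not a linear forest, and let $\ell$ be as in Lemma~\ref{swap}. Then for each $n\geq2$ there exists a connected poset $P_n$ with $(\ell+1)(11n+1)$ elements, and without chains of three elements, such that $K[P_n,Q]$ has an obstruction of degree $4(2^n-1)$.
\end{Proposition}

\begin{proof}
Let $V$ be the vertex set of $\Gamma_n$. On $P_n=V\times\{0,\ldots,\ell\}$ we define
\begin{align*}
(v,i)&<(v,j)&&\text{if $i$ is even and $|i-j|=1$},\\
(v,0)&<(v',\ell)&&\text{if $v\neq v'$ and $\{v,v'\}$ is not an edge of $\Gamma_n$}.
\end{align*}
Each relation leads from an even to an odd second coordinate. Hence this is a partial order without chains of three elements. Since $|V|\geq23$ and all degrees are at most $6$, for any two vertices of $\Gamma_n$ there is a third one which is adjacent to neither of them. So $P_n$ is connected.

For $W\subseteq V$ we define $\varphi_W\colon P_n\to Q$ by
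\[
\varphi_W(v,i)=b_i\ \text{ if } v\in W,\qquad\varphi_W(v,i)=a_i\ \text{ if } v\notin W.
\]
By Lemma~\ref{swap}(2) this map respects the relations of the first kind. By Lemma~\ref{swap}(1) it violates a relation $(v,0)<(v',\ell)$ if and only if $\varphi_W(v,0)=b_0$ and $\varphi_W(v',\ell)=a_0$, that is, if and only if $v,v'\in W$. Thus $\varphi_W$ is isotone if and only if $W$ is a clique of $\Gamma_n$, possibly empty.

Let $A_1$ be the set of generators $u_\varphi$ with $\varphi(v,i)\in\{a_i,b_i\}$ for all $(v,i)$. It is nonempty and is defined by the absence of certain variables, so it is facial. Let $\xi_{vi}$ be the linear form which gives the exponent of $x_{(v,i),b_i}$.

We claim that for $i$ even and $|i-j|=1$ the form $\xi_{vi}-\xi_{vj}$ does not take both signs on $A_1$. Indeed, a positive value requires $b_i\leq a_j$, and a negative value requires $a_i\leq b_j$. Suppose that both inequalities hold. If $a_i=a_j$, we get $b_i<a_i<b_j$, and if $b_i=b_j$, we get $a_i<b_i<a_j$. Either case contradicts Lemma~\ref{swap}(2).

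By the claim, the subset $A_2\subseteq A_1$ on which all these forms vanish is facial. It consists of the monomials $u_{\varphi_W}$ where $W$ is a clique. On $u_{\varphi_W}$ the form $\sum_v\xi_{v0}$ has the value $|W|$, and the largest cliques of $\Gamma_n$ are its triangles. Hence
\[
A=\{u_{\varphi_T}:\ T\text{ is a triangle of }\Gamma_n\}
\]
is facial. In $u_{\varphi_T}$ the exponent of $x_{(v,i),b_i}$ is the $v$th entry of the incidence vector of $T$, the exponent of $x_{(v,i),a_i}$ is $1$ minus this entry, and no other variables occur. Since the entries of $w$ add up to $0$, the group of relations of $A$ is $\ZZ w$.
\end{proof}

Now we are ready to prove our first main result.

\begin{Theorem}\label{fixedQ}
For a finite poset $Q$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G_Q$ is a linear forest;
\item[(b)] for all $P$ and all bounded powers $I$ of $L(P,Q)$, the set $G(I)$ is sortable for some order of the variables;
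\item[(c)] $K[P,Q]$ is a Hibi ring for all $P$;
\item[(d)] $K[P,Q]$ is normal for all $P$;
\item[(e)] $K[P,Q]$ is Cohen--Macaulay for all $P$;
\item[(f)] $\MR(P,Q)$ is normal for all $P$;
\item[(g)] $\MR(P,Q)$ is Cohen--Macaulay for all $P$;
\item[(h)] $\delta(K[P,Q])$ is bounded by a polynomial in $|P|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{sortable} and Theorem~\ref{normal}, (a) implies all the other conditions. Moreover, (b) implies (h) by the theorem of Sturmfels, and (c) implies (d) by \cite{Hi}.

Suppose that (a) fails, and let $P_n$ be as in Proposition~\ref{embed}. By Lemma~\ref{obstruction}, neither $K[P_n,Q]$ nor $\MR(P_n,Q)$ is normal, and both rings have $\delta\geq4(2^n-1)$. Since $|P_n|$ is linear in $n$, the conditions (d), (f) and (h) fail. For large $n$ we have $4(2^n-1)>|P_n||Q|+1$. As $P_n$ is connected, Theorem~\ref{bound} shows that (e) and (g) fail as well.
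\end{proof}

\begin{Corollary}\label{claw}
Let $Q$ consist of a least element and three pairwise incomparable elements. There is a connected poset $P$ such that $K[P,Q]$ is neither normal nor Cohen--Macaulay. Its defining ideal is generated neither by quadrics nor by squarefree binomials, and has no squarefree initial ideal.
\end{Corollary}

\begin{proof}
The steps in (\ref{tokens}) go alternately up and down, so we may take $\ell=7$. Let $P=P_{10}$. Then $|P|=888$ and $4(2^{10}-1)=4092>3552=|P||Q|$. Now we apply Lemma~\ref{obstruction} and Theorem~\ref{bound}. A squarefree initial ideal would imply normality, see \cite[Proposition 13.15]{St}.
\end{proof}

\section{The algebras $K[P,Q]$ and $\MR(P,Q)$ for a fixed poset $P$}

When $Q$ is at our disposal, we may prescribe arbitrary conditions along the edges of $G_P$. Suppose we are given pairwise disjoint finite sets $Q_p$ for $p\in P$, and a relation $E_{pp'}\subseteq Q_p\times Q_{p'}$ whenever $p'$ covers $p$. A {\em solution} is a map $\varphi$ on $P$ such that $\varphi(p)\in Q_p$ for all $p$, and $(\varphi(p),\varphi(p'))\in E_{pp'}$ whenever $p'$ covers $p$.

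\begin{Lemma}\label{solutions}
If a solution exists, then there is a connected poset $Q=\{0\}\cup\bigcup_pQ_p$ such that the solutions are exactly the isotone maps $\varphi\colon P\to Q$ with $\varphi(p)\in Q_p$ for all $p$. Their monomials form a facial subset of $G(L(P,Q))$.
\end{Lemma}

\begin{proof}
We take the order generated by the relations $a<b$ for $(a,b)\in E_{pp'}$, and add a least element $0$. A sequence of generating relations which leads from $Q_p$ to $Q_{p'}$ lies over a saturated chain from $p$ to $p'$. Hence we do get a partial order. Moreover, if $p'$ covers $p$, then $a\in Q_p$ is below $b\in Q_{p'}$ if and only if $(a,b)\in E_{pp'}$. This proves the first assertion. The monomials in question are those generators which involve no $x_{pq}$ with $q\notin Q_p$, and so they form a facial subset.
\end{proof}

\begin{Theorem}\label{fixedP}
Let $P$ be a finite poset.
\begin{enumerate}
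\item[(a)] $K[P,Q]$ is normal for all $Q$ if and only if it is Cohen--Macaulay for all $Q$, and this is the case if and only if $G_P$ is a forest.
\item[(b)] $\MR(P,Q)$ is normal for all $Q$ if and only if it is Cohen--Macaulay for all $Q$, and this is the case if and only if $G_P$ is a linear forest.
\end{enumerate}
\end{Theorem}

\begin{proof}
The conditions on $G_P$ are sufficient, in (a) by \cite[Corollaries 1.4 and 3.3]{BHHQS} and in (b) by Theorem~\ref{normal}. For the converse we construct for each $n\geq 2$ a connected poset $Q$ with $|Q|\leq(11n+1)|P|+1$ such that the algebra under consideration has an obstruction of degree at least $4(2^n-1)$. Then this algebra is not normal by Lemma~\ref{obstruction}, and for large $n$ it is not Cohen--Macaulay by Theorem~\ref{bound}.

We use Lemma~\ref{solutions}. All sets $Q_p$ which are not specified below have one element, and all relations which are not specified consist of all pairs. Let $V_1,V_2,V_3$ be the three parts of $\Gamma_n$.

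Suppose first that $G_P$ has a cycle $p_1,\ldots,p_m$. Let $Q_{p_1}=V_1$ and $Q_{p_2}=V_2$, and let $Q_{p_3},\ldots,Q_{p_m}$ be copies of $V_3$. Along the edges $\{p_1,p_2\}$, $\{p_2,p_3\}$ and $\{p_m,p_1\}$ we require adjacency in $\Gamma_n$. Along the edges $\{p_j,p_{j+1}\}$ with $3\leq j<m$ we require equality. The solutions correspond to the triangles of $\Gamma_n$. Their exponent vectors arise from the incidence vectors by repeating some coordinates and adding constant ones, so their group of relations is $\ZZ w$. Thus $K[P,Q]$ and $\MR(P,Q)$ have an obstruction of degree $4(2^n-1)$. This completes the proof of (a).

For (b) it remains to treat the case that a vertex $p_0$ of $G_P$ has three neighbors $p_1,p_2,p_3$. Let $Q_{p_0}$ be the set of triangles of $\Gamma_n$, let $Q_{p_j}=V_j$, and require that $\varphi(p_j)\in\varphi(p_0)$ for $j=1,2,3$. For each triangle $T$ there is exactly one solution $\varphi_T$ with $\varphi_T(p_0)=T$. With $\rho_p$ as in (\ref{rho}), the form
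\[
\sum_{p\in P}\sum_{q\notin Q_p}\alpha_{pq}+\sum_{p\neq p_0}\rho_p(\alpha,\tau)
\]
is nonnegative on the generators of $\MR(P,Q)$. It vanishes exactly on the monomials $u_{\varphi_T}t$ and the variables $x_{p_0T}$, which therefore form a facial subset $A$.

Consider a relation of $A$ with the coefficient $\gamma_T$ at $u_{\varphi_T}t$ and $\gamma'_T$ at $x_{p_0T}$. The rows $p_1,p_2,p_3$ give $\gamma\in\ZZ w$, and the row $p_0$ gives $\gamma'=-\gamma$. The other coordinates only require $\sum_T\gamma_T=0$, which is then satisfied. Hence the group of relations of $A$ is generated by $(w,-w)$, and $\MR(P,Q)$ has an obstruction of degree $8(2^n-1)$.
\end{proof}

If one is only interested in the failure of normality, much smaller posets suffice. Let $P=\{p_1,p_2,p_3,p_4\}$, where each of $p_1,p_3$ is below each of $p_2,p_4$. Let $Q=\{a_i,b_i,c_i,d_i: i\in\ZZ/3\ZZ\}$ with the relations
\[
a_i<b_j\ \text{ and }\ c_i<b_j\ \text{ for } i\neq j,\qquad c_i<d_i,\qquad a_i<d_j\ \text{ for } i+j\neq0.
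\]
We set $[ijl]=x_{p_1a_i}x_{p_2b_j}x_{p_3c_l}x_{p_4d_l}$ and $h=[000][111][222]$. The generators of $K[P,Q]$ which divide $h$ are
\[
[012],\ [021],\ [101],\ [120],\ [121],\ [202],\ [210],\ [212].
\]
The equations
\[
h\cdot[121]=[021][101][120][212]\quad\text{and}\quad h^2=[012][021][101][120][202][210]
\]
show that $h$ belongs to the normalization of $K[P,Q]$. A factorization of $h$ into three generators would contain $[101]$ or $[202]$, because $x_{p_2b_0}$ divides $h$. The remaining factors would then have to be $[012][220]$ in the first case and $[021][110]$ in the second. Since $[220]$ and $[110]$ are not generators, $h\notin K[P,Q]$.

\section{The Gorenstein algebras $R_{r,s}(P)$}

It is shown in \cite[Corollary 4.5]{EHM} that for $r\geq2$ the ring $R_{r,r}(P)$ is Gorenstein if and only if $P$ is pure, which means that all maximal chains of $P$ have the same length. Lemma~\ref{describe} allows us to treat all $s$. For a poset with one element the result is contained in \cite{DH}.

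\begin{Theorem}\label{gorenstein}
The ring $R_{r,s}(P)$ is Gorenstein if and only if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $s=1$;
\item[(b)] $s\in\{2,r\}$ and $P$ is pure;
\item[(c)] $r=2s-2$ and $P$ is an antichain.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $k=r-s+1$. The generators of $R_{r,s}(P)$ are described by (\ref{monotone}) and (\ref{box}) with $Q=[r]$ and $c=(1,\ldots,1)$. If $s=1$, there is only one generator. Let $s\geq2$. The affine substitution $\alpha_{pi}\mapsto1-\alpha_{p,r+1-i}$ replaces $z_{pi}$ by $z_{p,r-i}+i-k$. Hence it maps the generators for $k$ bijectively to those for $r-k$. In particular, $R_{r,2}(P)\cong R_{r,r}(P)$, and the cases $s=2$ and $s=r$ follow from \cite[Corollary 4.5]{EHM}.

Now let $2<s<r$, so that $2\leq k\leq r-2$. We have to show that $R_{r,s}(P)$ is Gorenstein if and only if $r=2k$ and $P$ is an antichain. In the space with the coordinates $d$ and $z_{pi}$, where $p\in P$ and $1\leq i<r$, we set $z_{p0}=0$, $z_{pr}=kd$ and $\alpha_{pi}=z_{pi}-z_{p,i-1}$. Let $C$ be the cone defined by
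\begin{equation}\label{cone}
\alpha_{pi}\geq0,\quad d-\alpha_{pi}\geq0\quad(1\leq i\leq r),\qquad z_{pi}-z_{p'i}\geq0\quad(p<p',\ 1\leq i<r).
\end{equation}
By the theorem of Baum and Trotter, $R_{r,s}(P)$ is the semigroup ring of the lattice points of $C$. For a pointed cone of full dimension, such a ring is Gorenstein if and only if there is a lattice point at which the primitive linear forms defining the facets all take the value $1$, see \cite[Theorem 6.33]{BG}. The forms in (\ref{cone}) are primitive.

Fix $p_0\in P$. We claim that $C$ has full dimension, and that both $\alpha_{p_02}$ and $d-\alpha_{p_02}$ define facets. Let $\beta_2\in\{0,1\}$, and set $\beta_j=(k-\beta_2)/(r-1)$ for $j\in[r]\setminus\{2\}$. Then $0<\beta_j<1$ for $j\neq2$. Choose a strictly order reversing function $f\colon P\to\RR$, and set
\[
d=1,\qquad z_{pi}=\beta_1+\cdots+\beta_i+\varepsilon f(p)\quad(1\leq i<r).
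\]
Then add $(1-2\beta_2)\varepsilon^2$ to $z_{p2}$ for all $p\neq p_0$. For small $\varepsilon>0$ the resulting point satisfies $\alpha_{p_02}=\beta_2$, and all other inequalities in (\ref{cone}) are strict. This proves the claim.

Suppose that $R_{r,s}(P)$ is Gorenstein, and consider the lattice point given by the criterion. By the claim it has $d=2$. It lies in the interior of $C$, so all inequalities in (\ref{cone}) are strict. Hence $\alpha_{pi}=1$ for all $p$ and $i$. This gives $r=2k$. It also gives $z_{p1}=z_{p'1}$ for all $p,p'$, and so $P$ is an antichain.

Conversely, if $r=2k$ and $P$ is an antichain, then all forms in (\ref{cone}) take the value $1$ at the lattice point with $d=2$ and $z_{pi}=i$. Thus $R_{r,s}(P)$ is Gorenstein.
\end{proof}

\end{document}
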